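\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\Pm}{\mathcal{P}^{-}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Non-transversal intersection via radial derivatives]
{Non-transversal intersection in the mean-field theory of
superconductivity via radial derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Indrei's theorem that the free boundary in
$F(D^2u)=\chi_{\{\nabla u\neq0\}}$ meets the fixed boundary tangentially,
and of the accompanying classification of blow-ups. It applies the maximum
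principle to $(x-p)\cdot\nabla u$ with $p$ on the fixed boundary. The proof
works in every dimension and needs neither a $C^{1,1}$ estimate nor
differentiability of $F$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions $u\in W^{2,n}(B_1^+)$, $n\ge2$, of
\begin{equation}\label{eqF}
\begin{cases}
F(D^2u)=\chi_\Omega & \text{a.e. in } B_1^+,\\
u=0 & \text{on } B_1',
\end{cases}
\qquad \Omega=\{\nabla u\neq0\}\cap B_1^+,
\end{equation}
with $F$ convex and uniformly elliptic. The question is how the free boundary
$\Gamma=\partial\Omega\cap B_1^+$ approaches the fixed boundary $B_1'$.
Equations of this type come from the mean-field model of superconducting
vortices \cite{CRS}; their fully nonlinear theory goes back to \cite{CS}.

For the Laplacian, Matevosyan \cite{M} proved tangential touch by means of a
monotonicity formula. For $F\in C^1$ and the set
$\{u\ne0\}\cup\{\nabla u\ne0\}$ in place of $\Omega$, it is due to Indrei and
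Minne \cite{IM} in the plane and to Indrei \cite{I1} in all dimensions.
Indrei \cite{I2} then treated \eqref{eqF} for $n=2$ and $F\in C^1$. His proof
combines the boundary $C^{1,1}$ estimate of \cite{IM}, the dichotomy for
blow-ups in \cite[Proposition 3.6]{I1}, boundary $C^{2,\alpha}$ estimates,
and a moving ball argument. An $n$-dimensional version, formulated for a fixed
solution, appears in the preprint \cite{I3} and relies on the same estimates
and dichotomy.

Write $P_1^+(0,M,\Omega)$ for the set of solutions with $|u|\le M$. For $n=2$
the following statements contain Theorems 1.1 and 1.2 of \cite{I2}.

\begin{thm}\label{tt}
There are $r_0>0$ and a modulus of continuity $\omega$, depending only on
$n$, $F$ and $M$, such that every $u\in P_1^+(0,M,\Omega)$ with
$0\in\overline{\Gamma(u)}$ satisfies
$$\Gamma(u)\cap B_{r_0}^+\subset\{x=(x',x_n):\ x_n\le\omega(|x'|)|x'|\}.$$
\end{thm}

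\begin{thm}\label{cul}
Let $u\in P_1^+(0,M,\Omega)$ with $0\in\overline{\{u\ne0\}}$ and
$\nabla u(0)=0$. Then $u(rx)/r^2$ converges locally uniformly as $r\to0^+$,
and in suitable orthonormal coordinates $x'$ the limit is
$$u_0(x)=ax_1x_n+bx_n^2,\qquad a,b\in\R.$$
\end{thm}

Theorem \ref{tt} is derived here from the $C^{1,\alpha}$ estimate, the interior
Evans--Krylov theorem and the maximum principle alone. The simplification comes
from the radial derivative
$$\Phi_p(x)=(x-p)\cdot\nabla u(x),\qquad p\in\{x_n=0\}.$$
Improvement of monotonicity is usually carried out with $u-C\partial_eu$, as in
\cite[Lemma 3.1]{I1}, or with $|\nabla u|^2-C\partial_eu$, as in
\cite[Chapter 4]{PSU}. In the present problem the first function need not
vanish outside $\Omega$, and the second need not vanish on $B_1'$. The function
$\Phi_p$ vanishes on both sets and is a strict subsolution in $\Omega$. One
statement about it, Proposition \ref{key}, excludes both the saddle-shaped
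blow-ups and the degenerate ones.

Several ideas are borrowed. The quadratic barrier in Proposition \ref{key} is
Caffarelli's, in the form used in \cite{I1,PSU}. The last step of that
proposition is a version of the moving ball argument of \cite{I2}, credited
there to Andersson. Blowing up where a tangential derivative divided by $x_n$
is almost maximal, as in Proposition \ref{tan}, is the method of \cite{IM,I1}.
The perturbation of test functions in Lemma \ref{sub} is in the spirit of
\cite{CS,IS}, and differentiation along dilations is a classical way to prove
star-shapedness.

\section{Preliminaries}

The operator $F$ is fixed and has the following properties.
\begin{itemize}
\item $F$ is convex and $F(0)=0$.
\item $\Pm(X-Y)\le F(X)-F(Y)\le\Pp(X-Y)$ for symmetric matrices $X,Y$, where
$0<\lambda_0\le\lambda_1$ and
$$\Pm(X)=\inf_{\lambda_0\le Y\le\lambda_1}\tr(XY),\qquad
\Pp(X)=\sup_{\lambda_0\le Y\le\lambda_1}\tr(XY).$$
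\end{itemize}
Set $B_r^+=B_r\cap\{x_n>0\}$, $B_r'=B_r\cap\{x_n=0\}$ and
$\nabla'=(\partial_1,\dots,\partial_{n-1})$. Vectors in $\{x_n=0\}$ are called
tangential. Differential inequalities are meant in the viscosity sense. A
continuous function $w$ is a \emph{subsolution} if $\Pp(D^2w)\ge0$, and a
\emph{supersolution} if $-w$ is a subsolution.

Strong solutions of \eqref{eqF} are $L^n$-viscosity solutions \cite{CCKS}, and
the proofs apply to either notion. In particular,
\begin{equation}\label{visc}
0\le F(D^2u)\le1\ \text{ in }B_1^+,\qquad F(D^2u)=1\ \text{ in }\Omega,
\end{equation}
so $u$ is a subsolution and $\Pp(D^2(-u))\ge-1$. The rescaling $u(rx)/r^2$
solves the same problem in $B_{1/r}^+$. The following standard facts are used.

\begin{enumerate}
\item[(A)] If $F(D^2u)=f\in L^\infty$ in $B_1^+$ and $u=0$ on $B_1'$, then for
$\rho<1$
$$\|u\|_{C^{1,\alpha}(\overline{B_\rho^+})}\le
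C\big(\|u\|_{L^\infty(B_1^+)}+\|f\|_{L^\infty(B_1^+)}\big),$$
where $\alpha>0$ and $C$ depend only on $n,\lambda_0,\lambda_1,\rho$ \cite{W}.
\item[(B)] Viscosity inequalities are preserved under locally uniform limits,
and a solution of $F(D^2u)=1$ in an open set is $C^2$ there \cite{CC}.
\item[(C)] A nonconstant subsolution in a connected open set does not attain
its maximum inside. If it attains its maximum at a boundary point with an
interior tangent ball, its gradient cannot vanish there (Hopf's lemma)
\cite{BD,CC}.
\item[(D)] (Needed only for Theorem \ref{cul}.) If $F(D^2u)=1$ in $B_r^+$ and
$u=0$ on $B_r'$, then $u(x)=Q(x)+o(|x|^2)$ for a polynomial $Q$ of degree at
most two \cite{SS}.
\end{enumerate}

For a solution $u$ let
$$\Lambda=B_1^+\setminus\Omega,\qquad U=B_1^+\setminus\overline{\Int\Lambda}.$$
Then $\Gamma\subset\Lambda$, $\Omega\subset U$, and $\nabla u=0$ in
$B_1^+\setminus U$. Finally, put
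$$\K=\{u\in P_1^+(0,M,\Omega):\ 0\in\overline{\Gamma(u)}\}.$$
By (A), $\nabla u(0)=0$ for every $u\in\K$.

\section{Non-transversal intersection and blow-ups}

\begin{lem}\label{sub}
Let $u$ solve \eqref{eqF} and let $p,e\in\R^n$. Then $\Pp(D^2\Phi_p)\ge2$ in
$U$, and $(\partial_eu)^+$ is a subsolution in $B_1^+$.
\end{lem}

\begin{proof}
First, $F(D^2u)=1$ in $U$. Otherwise, by \eqref{visc}, $u-Q$ has a local
maximum at some $z\in U$ for a quadratic polynomial $Q$ with $F(D^2Q)<1$. After
adding a small multiple of $|x-z|^2$ to $Q$, the maximum is strict and $D^2Q$
is invertible. For each small $h\in\R^n$, the function $u(x)-Q(x-h)$ then has a
local maximum at a point $x_h$ near $z$, with $x_0=z$. By \eqref{visc},
$x_h\in\Lambda$, so $\nabla Q(x_h-h)=0$. Since $Q$ has only one critical point,
$x_h=z+h$. Thus $z\in\Int\Lambda$, a contradiction.

By (B), $u\in C^2(U)$. Let $u^t(x)=u(p+t(x-p))$ for $t>1$. Convexity and
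$F(0)=0$ give $F(t^2X)\ge t^2F(X)$. Hence on any compact subset of $U$, for $t$
close to $1$,
$$\Pp\big(D^2(u^t-u)\big)\ge F(D^2u^t)-F(D^2u)\ge t^2-1.$$
Dividing by $t-1$ and letting $t\to1$ proves the first assertion. It follows
that $\partial_eu=\lim_{s\to\infty}\Phi_{-se}/s$ is a subsolution in $U$. As
$\{\partial_eu>0\}\subset U$, its positive part is a subsolution in $B_1^+$.
\end{proof}

\begin{prop}\label{key}
Let $u$ solve \eqref{eqF} with $0\in\overline\Gamma$, and let $p$ be
tangential. If $\Phi_p<\frac1{8n\lambda_1}$ in $B_1^+$, then
$$p\neq0\qquad\text{and}\qquad\nabla u\Big(-\frac{p}{4|p|}\Big)=0.$$
\end{prop}

\begin{proof}
Suppose $\Phi_p(y)\ge0$ at some $y\in U\cap B_{1/2}$, and let
$q(x)=\frac{|x-y|^2}{2n\lambda_1}$. The function $\Phi_p$ vanishes in
$B_1^+\setminus U$, and also on $B_1'$ because $x-p$ is tangential there.
Together with the hypothesis, this gives $\Phi_p<q$ on the boundary of
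$U\cap B_{1/2}(y)$. So $\Phi_p-q$ attains its maximum inside this set. Since
$\Pp(D^2q)=1$, this contradicts Lemma \ref{sub}. Therefore $\Phi_p<0$ in
$U\cap B_{1/2}$. As $\Phi_p=0$ on $\Gamma$, it follows that
\begin{equation}\label{ray}
\Phi_p\le0\ \text{ in }B_{1/2}^+,\qquad
\Gamma\cap B_{1/2}\subset\overline{\Int\Lambda}.
\end{equation}
The inequality says that $u$ is nonincreasing in $B_{1/2}^+$ along rays issuing
from $p$.

If $p=0$, then $u\le u(0)=0$ in $B_{1/2}^+$. Since $\nabla u(0)=0$, Hopf's
lemma forces $u\equiv0$ in $B_{1/2}^+$, contrary to $0\in\overline\Gamma$.
Hence $p\ne0$.

By \eqref{ray}, there are balls $B\subset\Lambda$ lying in any prescribed
neighborhood of the origin. On such a ball $u$ equals a constant $m$. Consider
$$T=\Big\{p+t(x-p):\ x\in B,\ 1\le t<1+\frac1{3|p|}\Big\}.$$
This set is open and connected, and $T\subset B_{1/2}^+$ when $B$ is close
enough to the origin. By \eqref{ray}, $u\le m$ in $T$, so $u\equiv m$ in $T$ by
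(C). In particular $\nabla u\big(tx-\frac p{4|p|}\big)=0$ for $x\in B$ and
$t=1+\frac1{4|p|}$. Letting $B$ tend to the origin completes the proof.
\end{proof}

The next lemma takes the place of the $C^{1,1}$ estimate.

\begin{lem}\label{growth}
There are $C_0,C_1>0$ such that every $u\in\K$ satisfies
$$|\nabla'u|\le C_0x_n\ \text{ in }B_{1/2}^+,\qquad
|u|\le C_1|x|^2\ \text{ in }B_{1/4}^+.$$
\end{lem}

\begin{proof}
By (A), $|\nabla u|\le C$ in $B_{3/4}^+$, so the first bound has to be checked
only at points $y\in B_{1/2}^+$ with $y_n<\frac18$. In the cylinder
$\{|x'-y'|<\frac18,\ 0<x_n<\frac18\}$ the function
$$\psi=|x'-y'|^2+\frac{n\lambda_1}{\lambda_0}\,x_n\Big(\frac14-x_n\Big)$$
satisfies $\Pp(D^2\psi)<0$. It is nonnegative on the bottom and at least
$\frac1{64}$ on the rest of the boundary. For a tangential unit vector $e$, the
subsolution $(\partial_eu)^+$ vanishes on the bottom, so
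$(\partial_eu)^+\le64C\psi$ in the cylinder. Evaluating at $y$ gives the first
bound.

For the second, fix $r\le\frac14$ and a sign. In
$Z=\{|x'|<r,\ 0<x_n<r\}$ let
$$w=\pm u-C_0|x'|^2+Nx_n^2-\sigma x_n,$$
where $N=((n-1)\lambda_1C_0+1)/\lambda_0$ and $\sigma$ is determined by
$w(re_n)=-C_0r^2$. Since $\Pp(D^2(\pm u))\ge-1$ and
$\Pp(D^2(C_0|x'|^2-Nx_n^2))=-2$, the function $w$ has no local maximum in $Z$.
By the first bound,
$$w(x)\le w(0,x_n)+C_0|x'|(x_n-|x'|).$$
This shows that the maximum over $\overline Z$ is not attained where
$|x'|=r>x_n$, and that $w\le0$ where $x_n=r$. Also $w\le0$ where $x_n=0$. Hence
$w\le0=w(0)$ in $Z$, and $\sigma=-\partial_nw(0)\ge0$. By the definition of
$\sigma$, $\pm u(re_n)\ge-(C_0+N)r^2$. This holds for both signs and all
$r\le\frac14$, so $|u(x)|\le(C_0+N)x_n^2+C_0|x'|x_n$ in $B_{1/4}^+$.
\end{proof}

Let $u_k\in\K$ and $r_k\to0^+$. By Lemma \ref{growth} and (A), along a
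subsequence,
\begin{equation}\label{blow}
\tilde u_k(x):=\frac{u_k(r_kx)}{r_k^2}\longrightarrow u_0(x)
\quad\text{in }C^1(\overline{B_R^+})\text{ for every }R.
\end{equation}
Any such \emph{blow-up limit} $u_0$ is a subsolution in $\{x_n>0\}$, vanishes
on $\{x_n=0\}$, and has $\nabla u_0(0)=0$.

\begin{prop}\label{tan}
The quantity
$$A(r)=\sup_{u\in\K}\ \sup_{x\in B_r^+}\frac{|\nabla'u(x)|}{x_n}$$
tends to $0$ as $r\to0^+$.
\end{prop}

\begin{proof}
The function $A$ is nondecreasing and $A(\frac12)\le C_0$. Suppose
$a=A(0^+)>0$. Choose $u_k\in\K$, points $x^k\to0$ and tangential unit vectors
$e^k\to e$ with $\partial_{e^k}u_k(x^k)/x_n^k\to a$. Put $r_k=|x^k|$ and
$y^k=x^k/r_k$, and pass to a subsequence satisfying \eqref{blow}. By Lemma
\ref{sub},
$$w_k=A(3r_k)\,x_n-(\partial_{e^k}\tilde u_k)^+$$
is a nonnegative supersolution in $B_3^+$. Moreover $w_k(y^k)/y_n^k\to0$, and
$w_k\to w=ax_n-(\partial_eu_0)^+$ uniformly in $B_3^+$.

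Assume $w\not\equiv0$ in $B_3^+$, so that $w>0$ there by (C). Fix
$\delta\in(0,1)$ with $2(n-1)\lambda_1\delta^2<\lambda_0$. For some $m>0$ and
all large $k$, $w_k\ge m$ on $\{|x'|\le2,\ \delta\le x_n\le1\}$. In the
cylinder $\{|x'-(y^k)'|<1,\ 0<x_n<\delta\}$ the function
$$\psi=\delta x_n+x_n^2-2\delta^2|x'-(y^k)'|^2$$
satisfies $\Pm(D^2\psi)>0$. It is at most $2\delta^2$ on the top and
nonpositive on the rest of the boundary. Hence $w_k\ge m\psi/(2\delta^2)$ in
the cylinder. Thus $w_k(y^k)\ge\frac m2y_n^k$, whether $y_n^k<\delta$ or not,
which is a contradiction. Therefore
$$\partial_eu_0=ax_n\quad\text{in }B_3^+.$$

Since $|\nabla'u_0|\le ax_n$ and $\partial_nu_0$ is bounded in $B_1^+$, there
is $s>0$ with $x\cdot\nabla u_0\le sax_n$ in $B_1^+$. For $p=se$ this reads
$(x-p)\cdot\nabla u_0\le0$. So Proposition \ref{key} applies to $\tilde u_k$
for large $k$, and in the limit $\nabla u_0(-e/4)=0$. On the other hand,
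$u_0(te_n-e/4)=u_0(te_n)-at/4$ for small $t>0$. Differentiating at $t=0$ gives
$\partial_nu_0(-e/4)=-a/4\ne0$, a contradiction.
\end{proof}

\begin{prop}\label{half}
Every blow-up limit \eqref{blow} equals $bx_n^2$, where $b>0$ is the unique
number with $F(2b\,e_n\otimes e_n)=1$.
\end{prop}

\begin{proof}
By Proposition \ref{tan}, $u_0=g(x_n)$ with $g(0)=g'(0)=0$. As $u_0$ is a
subsolution, $g$ is convex. If $g'(h)=0$ for some $h>0$, then $g=0$ on $[0,h]$,
so $\tilde u_k(hx)/h^2\to0$ in $C^1(\overline{B_1^+})$. For large $k$ these
solutions contradict Proposition \ref{key} with $p=0$. Hence $g'>0$ on
$(0,\infty)$.

On any compact subset of $\{x_n>0\}$ it follows that $\nabla\tilde u_k\ne0$,
and thus $F(D^2\tilde u_k)=1$, for large $k$. By (B),
$F(g''\,e_n\otimes e_n)=1$. The map $t\mapsto F(t\,e_n\otimes e_n)$ is strictly
increasing, so $g''=2b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tt}]
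Let $\mu(r)$ be the supremum of $x_n/|x|$ over $u\in\K$ and
$x\in\Gamma(u)\cap B_r$. If $\mu(0^+)>0$, there are $u_k\in\K$ and
$x^k\in\Gamma(u_k)$ with $r_k=|x^k|\to0$ and $x^k/r_k\to y$, where $y_n>0$.
Since $\nabla\tilde u_k(x^k/r_k)=0$, a corresponding blow-up limit has a
critical point at $y$. This contradicts Proposition \ref{half}, so
$\mu(0^+)=0$.

Choose $r_0$ with $\mu(r_0)\le\frac12$. For $u\in\K$ and
$x\in\Gamma(u)\cap B_{r_0}$ one has $|x|<2|x'|$, whence
$x_n\le2\mu(2|x'|)|x'|$. The modulus of continuity
$\omega(t)=2\int_2^3\mu(st)\,ds\ge2\mu(2t)$ therefore has the required
property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cul}]
If $0\in\overline\Gamma$, then $u(rx)/r^2\to bx_n^2$ by compactness and
Proposition \ref{half}. Otherwise some half-ball $B_r^+$ misses $\Gamma$ and
hence lies in $\Lambda$ or in $\Omega$. In the first case $u\equiv0$ in
$B_r^+$, which is excluded. In the second case (D) gives $u=Q+o(|x|^2)$. Since
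$u=0$ on $B_r'$ and $\nabla u(0)=0$, necessarily
$Q=(\xi\cdot x')x_n+bx_n^2$ with $\xi\in\R^{n-1}$ and $b\in\R$. It remains to
choose the $x_1$-axis parallel to $\xi$.
\end{proof}

\end{document}
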